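\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\tp}{\tilde p}
\newcommand{\tq}{\tilde q}
\newcommand{\tP}{\tilde P}
\newcommand{\Fquery}{F_{\mathrm{query}}}
\newcommand{\Fspace}{F_{\mathrm{space}}}
\newcommand{\Fprep}{F_{\mathrm{prep}}}

\title{Spectral Nearest Neighbor Search without Perturbation Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit Nearest Neighbor Search (NNS) for $n$ arbitrary points that lie in a hidden $k$-dimensional subspace of $\R^d$ and are observed with $d$-dimensional Gaussian noise. Abdullah, Andoni, Kannan and Krauthgamer (FOCS 2014) reduced this problem, by iterated PCA, to $O(\sqrt{d\log n})$ instances of NNS in $\R^k$. We give a short proof of their theorem. After one PCA, we score each point by its squared residual plus a multiple of its leverage, and show that the lower-scoring half has been accurately denoised. The argument uses the least-squares property of PCA, the Cauchy--Schwarz and Markov inequalities, and a $\chi^2$ tail bound. It also gives more: the reduction is deterministic, creates only $\log_2 n$ instances, and tolerates larger noise.
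\end{abstract}

\section{Introduction}

Principal Component Analysis (PCA) is a common first step when searching for nearest neighbors in high dimension. The hope is that the data has few degrees of freedom, and that projecting onto the leading directions keeps these and removes the noise.

Abdullah, Andoni, Kannan and Krauthgamer~\cite{AAKK14} turned this hope into a theorem. In their semi-random model, an adversary places the dataset and the query in a $k$-dimensional subspace $U\subset\R^d$, and then every coordinate receives Gaussian noise of standard deviation $\sigma$. The noise vectors, whose length is about $\sigma\sqrt d$, may dwarf the distances that we need to compare. Their main theorem says that the search is nevertheless about as easy as in $\R^k$.

The difficulty is that the clean points are arbitrary. A direction of $U$ that is used by only a few of them can be invisible to PCA, so no single PCA need serve all points. The algorithm of~\cite{AAKK14} therefore removes the points that are served well and repeats. Most of their proof goes into recognizing these points. It subsamples the data, thresholds the singular values, applies a matrix concentration inequality~\cite{RV07} and bounds on norms of random submatrices, locates a spectral gap, invokes Wedin's $\sin\theta$ theorem~\cite{Wed72} twice, and controls the conditioning between iterations. We show that a different rule for recognizing good points makes all these steps unnecessary.

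\subsection{Algorithmic Results}

Our main result, Theorem~\ref{thm:main}, implies the iterative-PCA theorem of~\cite[Section~5]{AAKK14}. The number of $k$-dimensional instances drops from $O(\sqrt{d\log n})$ to $\log_2 n$, and the admissible noise level grows by a factor of at least $\sqrt k$, up to a constant. The reduction is deterministic and does not need to know $\sigma$.

Solving the $k$-dimensional instances with a grid gives Theorem~\ref{thm:grid}, which implies the bounds in the other principal theorem of~\cite{AAKK14}, proved there with a PCA tree. Both original theorems assert that a data structure with certain guarantees exists, and it is these assertions that we prove. Our algorithm is a variant of their iterative PCA; we make no claim about the PCA tree itself.

\subsection{Related Work}

We know of no proof of the theorem other than the original one. The closest later work is by Kannan, Shin and Woodruff~\cite{KSW26}, who split the dataset in two and project each half onto the PCA subspace of the other. Their noise bound has no explicit dependence on $d$. However, it requires $\sigma=O(\eps s_k/\sqrt n)$, where $\eps$ is the accuracy and $s_k$ is the smaller of the $k$-th singular values of the two clean halves. This excludes the rarely used directions described above, so their result and the theorem proved here are incomparable. Tong, Wang and Wang~\cite{TWW23} bound the error of PCA denoising at every point, also assuming a lower bound on the $k$-th singular value. Both papers rely on $\sin\theta$ theorems.

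Several of our ingredients are borrowed. From~\cite{AAKK14} we take the outer loop, the absorption into the signal of the noise inside $U$, and two steps of their warm-up for small adversarial noise: halving the dataset by the optimality of PCA and Markov's inequality, and handling the query by Pythagoras' Theorem. Adding a leverage term to a residual in order to estimate the true error is the idea behind Mallows' $C_p$~\cite{Mal73} and covariance penalties~\cite{Efr86}. A weighted sum of the PCA residual and the leverage (in the form of Hotelling's $T^2$) is used for fault detection by Yue and Qin~\cite{YQ01}. Our contribution is Lemma~\ref{lem:half}, which shows that such a score bounds the error of every individual point, although the subspace was fitted to the same noisy points.

\subsection{Techniques and Ideas}

It is natural to trust the points that lie closest to the PCA subspace. But a point can be close for the wrong reason: it may have pulled the subspace towards itself, in which case its projection retains its noise. The \emph{leverage} of a point measures this pull.

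To quantify it, we write the projection of each point as a linear combination of the data points, with coefficients given by the left singular vectors. Distinct noise vectors are nearly orthogonal, so the inner product of a projected point with its own noise is bounded in terms of its leverage. Expanding a square then shows that the squared error of each point is at most its score minus a common constant. This upper bound is small on average, because PCA fits the data at least as well as $U$ does and the leverages sum to $k$. Markov's inequality finishes the argument.

We never compare the directions of the PCA subspace with those of $U$. Moreover, near-orthogonality is inherited by every subset of the points, so it does not matter how earlier iterations chose the current subset.

\section{The Model}\label{sec:model}

We use the model of~\cite{AAKK14}. Let $n\ge2$, $1\le k<d$ and $\eps\in(0,1)$ be known, with $d=\Omega(\log n)$; logarithms are to base $2$. The points $p_1,\dots,p_n$ and the query $q=p_0$ lie in an unknown $k$-dimensional subspace $U\subset\R^d$. For some index $i^*\in[n]$,
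\begin{equation}\label{eq:gap}
 \norm{q-p_{i^*}}\le1,\qquad \norm{q-p_i}\ge1+\eps\quad\text{for all } i\in[n]\setminus\{i^*\}.
\end{equation}
We observe $\tp_i=p_i+t_i$, where $t_0,\dots,t_n\sim N(0,\sigma^2I_d)$ are independent. The task is to preprocess $\tP=\{\tp_1,\dots,\tp_n\}$ so as to return $\tp_{i^*}$ when given $\tq=\tp_0$. We assume throughout that
\begin{equation}\label{eq:sigma}
 \sigma\,(kd\log n)^{1/4}\le c\,\eps .
\end{equation}
\emph{With high probability} (w.h.p.) means with probability at least $1-n^{-C}$, for any fixed $C>0$. The constant $c>0$ is sufficiently small in terms of $C$ and the constant in $d=\Omega(\log n)$. We count operations on real numbers, and charge the usual $O(md^2)$ for a singular value decomposition (SVD) of an $m\times d$ matrix with $m\ge d$.

\subsection{Preliminary Observations}

Let $\Pi_W$ denote the orthogonal projection onto a subspace $W$. Set
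\[
 \alpha=\eps/16,\qquad \tau=\sigma^2(d-k),
\]
and split each observed point into its parts inside and orthogonal to $U$:
\[
 \tp_i=u_i+w_i,\qquad u_i=p_i+\Pi_Ut_i,\qquad w_i=\Pi_{U^\perp}t_i .
\]
Our only probabilistic tool is the following tail bound.

\begin{theorem}[{\cite[Lemma 1]{LM00}}]\label{thm:chi}
If $Y\sim\chi^2_D$ and $x>0$, then $\Pr\big[\,|Y-D|>2\sqrt{Dx}+2x\,\big]\le2e^{-x}$.
\end{theorem}

\begin{lemma}\label{lem:noise}
We have $\tau k\le\alpha^2d$. Moreover, if $\mathcal W$ is a family of at most $n$ subspaces of dimension $k$, determined by $\tP$, then w.h.p.
\begin{align}
 \norm{u_i-p_i}&\le\alpha &&\text{for all } 0\le i\le n,\label{eq:inside}\\
 \big|\ip{w_i}{w_j}-\tau\cdot\mathbf 1_{i=j}\big|&\le\alpha^2/\sqrt k &&\text{for all } 0\le i,j\le n,\label{eq:orth}\\
 \norm{\Pi_Wt_0}&\le\alpha &&\text{for all } W\in\mathcal W.\label{eq:query}
\end{align}
\end{lemma}

\begin{proof}
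Let $x=(C+5)\ln n$ and $\Delta=2\sigma^2(\sqrt{dx}+x)=O(\sigma^2\sqrt{d\log n})$. By~\eqref{eq:sigma}, for small enough $c$ we have $\Delta\le\alpha^2/(2\sqrt k)$ and $\sigma^2k\le\sigma^2\sqrt{kd}\le\alpha^2/2$. The latter gives $\tau k\le\alpha^2d$.

The variables $\norm{\Pi_Ut_i}^2$ and $\norm{\Pi_Wt_0}^2$ have distribution $\sigma^2\chi^2_k$, since $t_0$ is independent of $\tP$. The variables $\norm{w_i}^2$ and $\frac12\norm{w_i\pm w_j}^2$, for $i<j$, have distribution $\sigma^2\chi^2_{d-k}$. There are at most $4n^2$ variables in all. By Theorem~\ref{thm:chi}, they are all within $\Delta$ of their means, except with probability $8n^2e^{-x}\le n^{-C}$. This gives \eqref{eq:inside} and \eqref{eq:query}, and also \eqref{eq:orth} because $4\ip{w_i}{w_j}=\norm{w_i+w_j}^2-\norm{w_i-w_j}^2$.
\end{proof}

In particular, the noise does not change the nearest neighbor, as was observed in~\cite{AAKK14}.

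\begin{lemma}\label{lem:stays}
If \eqref{eq:inside} and \eqref{eq:orth} hold, then $\tp_{i^*}$ is the unique point of $\tP$ nearest to $\tq$.
\end{lemma}

\begin{proof}
We have $\norm{\tq-\tp_i}^2=\norm{u_0-u_i}^2+\norm{w_0-w_i}^2$, and the last term is within $4\alpha^2$ of $2\tau$. The distance $\norm{u_0-u_i}$ is at most $1+2\alpha$ for $i=i^*$, and at least $1+14\alpha$ otherwise. Finally, $(1+14\alpha)^2-(1+2\alpha)^2>8\alpha^2$.
\end{proof}

\section{Accuracy of a Top PCA Subspace}\label{sec:pca}

Let $S\subseteq[n]$ have size $m>d$. Let $X$ be the $m\times d$ matrix with rows $\tp_i$, indexed by $i\in S$, and let $X=\sum_{r=1}^d s_ra_rv_r^{\mathrm T}$ be an SVD with $s_1\ge\dots\ge s_d$. Define
\[
 W=\operatorname{span}\{v_1,\dots,v_k\},\qquad z_i=\Pi_W\tp_i,\qquad H=\sum_{r=1}^k a_ra_r^{\mathrm T}.
\]
The \emph{PCA subspace} $W$ minimizes $\sum_{i\in S}\norm{\tp_i-\Pi_W\tp_i}^2$ among all $k$-dimensional subspaces~\cite{EY36}. The matrix $H$ is an orthogonal projection of rank $k$, and $X\Pi_W=\sum_{r\le k}s_ra_rv_r^{\mathrm T}=HX$. Hence
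\begin{equation}\label{eq:hat}
 z_i=\sum_{j\in S}H_{ij}\,\tp_j,\qquad \sum_{j\in S}H_{ij}^2=H_{ii},\qquad \sum_{i\in S}H_{ii}=k .
\end{equation}
The normalized \emph{leverage} of $i$ is $\ell_i=\frac mkH_{ii}$; these numbers have average $1$. The \emph{score} of $i$ is
\begin{equation}\label{eq:score}
 f_i=\norm{\tp_i-z_i}^2+3\alpha^2\ell_i .
\end{equation}

\begin{lemma}\label{lem:half}
Suppose \eqref{eq:inside} and \eqref{eq:orth} hold. Then for every $S\subseteq[n]$ of size $m>d$, the $\lceil m/2\rceil$ indices of smallest score (with ties broken arbitrarily) all satisfy $\norm{z_i-p_i}\le5\alpha$.
\end{lemma}

\begin{proof}
We first bound the inner product of $z_i$ with $w_i$. Since $w_i\perp U$, we have $\ip{w_i}{\tp_j}=\ip{w_i}{w_j}$. By \eqref{eq:hat} and \eqref{eq:orth},
\[
 \ip{w_i}{z_i}=\sum_{j\in S}H_{ij}\ip{w_i}{w_j}
 \le\tau H_{ii}+\frac{\alpha^2}{\sqrt k}\sum_{j\in S}|H_{ij}|
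 \le\alpha^2\ell_i+\alpha^2\sqrt{\ell_i}.
\]
The last step uses $\tau k\le\alpha^2d\le\alpha^2m$, and $\sum_j|H_{ij}|\le\sqrt{mH_{ii}}=\sqrt{k\ell_i}$ by Cauchy--Schwarz. As $2\sqrt{\ell_i}\le1+\ell_i$, we get $2\ip{w_i}{z_i}\le3\alpha^2\ell_i+\alpha^2$.

Next, expand the squared norm of $\tp_i-z_i=(u_i-z_i)+w_i$, using $w_i\perp u_i$. Since $\norm{w_i}^2\ge\tau-\alpha^2$,
\[
 \norm{u_i-z_i}^2=\norm{\tp_i-z_i}^2-\norm{w_i}^2+2\ip{w_i}{z_i}\ \le\ f_i-\tau+2\alpha^2\ =:\ g_i .
\]
In particular, every $g_i$ is nonnegative.

Finally, $W$ fits the points at least as well as $U$, so $\sum_{i\in S}\norm{\tp_i-z_i}^2\le\sum_{i\in S}\norm{w_i}^2\le m(\tau+\alpha^2)$. Thus the average of the $f_i$ is at most $\tau+4\alpha^2$, and that of the $g_i$ is at most $6\alpha^2$. By Markov's inequality, at least half of the indices have $g_i\le12\alpha^2$. The $g_i$ are ordered like the scores, so this holds for the $\lceil m/2\rceil$ indices of smallest score. For these, $\norm{z_i-p_i}\le\sqrt{12}\,\alpha+\alpha\le5\alpha$ by \eqref{eq:inside}.
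\end{proof}

\section{Iterative PCA Algorithm}\label{sec:iter}

Repeating Lemma~\ref{lem:half} gives the main theorem.

\begin{theorem}\label{thm:main}
Suppose that $(1+\eps/8)$-approximate NNS on up to $n$ points of $\R^k$ can be solved with query time $\Fquery$, space $\Fspace$ and preprocessing time $\Fprep$. Then in the model of Section~\ref{sec:model}, with $\sigma$ satisfying~\eqref{eq:sigma}, there is a data structure for $\tP$ that on query $\tq$ returns $\tp_{i^*}$ w.h.p. It has
\begin{itemize}
\item query time $O((dk+\Fquery)\log n+d^2)$,
\item space $O((dk+\Fspace)\log n)$ in addition to the input, and
\item preprocessing time $O(nd^2+\Fprep\log n)$.
\end{itemize}
\end{theorem}

The theorem of~\cite[Section~5]{AAKK14} assumes $\sigma\big(k^{1.5}\sqrt{\log n}+(k^3d\log n)^{1/4}\big)<c\eps$, which implies~\eqref{eq:sigma}. Its bounds are $O((dk+\Fquery)\sqrt{d\log n}+d^{O(1)})$ for the query time, $O(\Fspace\sqrt{d\log n}+d^{O(1)})$ for the space, and $O((nd^2+d^3+\Fprep)\sqrt{d\log n})$ for the preprocessing. They follow from ours because $k<d$ and $\log n=O(d)$. The query algorithms of both papers read points from the input; Remark~\ref{rem:space} shows how to avoid even this. If the given $k$-dimensional structure is randomized, its failure probability on one query is added to ours.

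\subsection{Algorithm Description}

The preprocessing is given in Algorithm~\ref{alg:iter}. It partitions $[n]$ into sets $M$, each with its own subspace $W$, and a remainder $R$ of size at most $d$.

\begin{algorithm}[ht]
\caption{Peel off the lower-scoring half}\label{alg:iter}
\begin{algorithmic}
\STATE $S\gets[n]$
\WHILE{$|S|>d$}
 \STATE compute the PCA subspace $W$, the projections $z_i$ and the scores \eqref{eq:score} for $S$
 \STATE $M\gets$ the $\lceil|S|/2\rceil$ indices in $S$ of smallest score
 \STATE store $v_1,\dots,v_k$, and build an NNS structure on $\{z_i:i\in M\}\subset W\cong\R^k$
 \STATE $S\gets S\setminus M$
\ENDWHILE
\STATE $R\gets S$
\end{algorithmic}
\end{algorithm}

Given $\tq$, we query the structure of each subspace $W$ with $\Pi_W\tq$. The indices returned, together with those in $R$, are the \emph{candidates}. We output the point $\tp_i$ nearest to $\tq$ among the candidates $i$.

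\subsection{Analysis: Correctness}

Each iteration at least halves $S$, so there are at most $\log n$ iterations. The subspaces are determined by $\tP$, so Lemma~\ref{lem:noise} applies to them, and we assume from now on that \eqref{eq:inside}--\eqref{eq:query} hold. By Lemma~\ref{lem:stays}, it suffices to show that $i^*$ is a candidate. This is clear if $i^*\in R$.

\begin{lemma}\label{lem:query}
If $i^*\in M$ in some iteration, then the structure built in that iteration returns $i^*$.
\end{lemma}

\begin{proof}
Let $W$ be the subspace of that iteration, and put $y=q+\Pi_Wt_0$. Then $\Pi_Wy=\Pi_W\tq$, and $\norm{y-q}\le\alpha$ by~\eqref{eq:query}. By Lemma~\ref{lem:half} and \eqref{eq:gap}, for every $i\in M\setminus\{i^*\}$,
\begin{equation}\label{eq:sep}
 \norm{y-z_{i^*}}\le1+6\alpha,\qquad \norm{y-z_i}\ge1+10\alpha .
\end{equation}
Since $\alpha<1/16$, we have $1+10\alpha>(1+2\alpha)(1+6\alpha)$. Let $h$ be the distance from $y$ to $W$. Both $z_i$ and $z_{i^*}$ lie in $W$, so by Pythagoras' Theorem,
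\begin{align*}
 \norm{\Pi_W\tq-z_i}^2=\norm{y-z_i}^2-h^2
 &>(1+2\alpha)^2\big(\norm{y-z_{i^*}}^2-h^2\big)\\
 &=(1+2\alpha)^2\,\norm{\Pi_W\tq-z_{i^*}}^2 .
\end{align*}
As $2\alpha=\eps/8$, the only valid answer to the query $\Pi_W\tq$ is $z_{i^*}$.
\end{proof}

\subsection{Analysis: Performance}

An iteration on $m>d$ points spends $O(md^2)$ time on the SVD, the projections and the scores; only the diagonal of $H$ is needed. The values of $m$ sum to at most $2n$. We store at most $\log n$ bases and $k$-dimensional structures, and the indices in $R$. A query takes $O(dk+\Fquery)$ time per subspace and $O(d)$ time for each of at most $d+\log n$ candidates. This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}\label{rem:space}
Suppose that only the index $i^*$ is wanted, and that $\sigma$ is known, as it is in~\cite{AAKK14}. Then we may discard all input points outside $R$, so that the total space is $O((dk+\Fspace)\log n+d^2)$. Report the candidate minimizing $D_i$, where $D_i=\norm{\tq-\tp_i}^2-2\tau$ for $i\in R$, and $D_i=\norm{\tq-z_i}^2-\tau$ for a point $z_i$ returned by a $k$-dimensional structure.

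To see that this works, note that $w_0\perp U$ gives
\[
 \norm{\tq-z_i}^2=\norm{u_0-z_i}^2+\norm{w_0}^2-2\ip{w_0}{z_i-p_i}.
\]
Given $\tP$, the inner product is a centered Gaussian of standard deviation at most $\sigma\norm{z_i-p_i}\le5\alpha\sigma$. Since $\sigma\sqrt{\log n}=O(c\eps)$, w.h.p.\ its absolute value is at most $5\alpha^2$ for all $i\notin R$. So $D_i$ is within $11\alpha^2$ of the square of a distance that differs from $\norm{q-p_i}$ by at most $6\alpha$. The same holds for $i\in R$ by the proof of Lemma~\ref{lem:stays}. As $(1+10\alpha)^2-(1+6\alpha)^2>22\alpha^2$, the minimum is attained only at $i^*$.
\end{remark}

\section{A Deterministic Data Structure}\label{sec:grid}

The PCA-tree theorem of~\cite[Section~6]{AAKK14} gives a deterministic structure with query time $(k/\eps)^{O(k)}d^2$, space $O(nd)$ and preprocessing time $O(n^2d+nd^3)$. Its hypothesis includes $\sigma\sqrt k\,(d\log n)^{1/4}<\kappa\eps$ for a small constant $\kappa$, which implies~\eqref{eq:sigma}. It is therefore contained in the following.

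\begin{theorem}\label{thm:grid}
In the model of Section~\ref{sec:model}, with $\sigma$ satisfying~\eqref{eq:sigma}, there is a deterministic data structure that returns $\tp_{i^*}$ w.h.p.\ over the noise. It has query time $\big(O(\sqrt k/\eps)\big)^k\,d^2$, space $O(nd)$ and preprocessing time $O(nd^2)$.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:iter} with the following in place of the NNS structure. Tile $W\cong\R^k$ by cubes of side $\alpha/\sqrt k$, and keep a sorted table with one index $i\in M$ for each cube that contains some $z_i$. On a query, look up all cubes that meet the axis-parallel box of side $4$ centered at $\Pi_W\tq$, and make every index found a candidate.

Suppose $i^*\in M$. By~\eqref{eq:sep}, every other $z_i$ with $i\in M$ is at distance at least $4\alpha$ from $z_{i^*}$. The cubes have diameter $\alpha$, so $i^*$ is in the table. Also $\norm{\Pi_W\tq-z_{i^*}}\le\norm{y-z_{i^*}}<2$, so its cube is looked up. Thus $i^*$ is always a candidate, and Lemma~\ref{lem:stays} gives correctness.

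For each of at most $\log n=O(d)$ subspaces, a query visits $(O(\sqrt k/\eps))^k$ cubes, each in time $O(k\log n+d)=O(kd)$. The factor $k\le2^k$, the projections and the scan of $R$ are absorbed in the stated bound. Sorting adds $O(nk\log n)=O(nd^2)$ to the preprocessing. Each set $M$ has more than $k/2$ elements, so the bases, like the tables and the input, occupy $O(nd)$ space.
\end{proof}

\end{document}
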